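\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}

\title[Weighted Sobolev embeddings from Taylor's formula]
{Sharp embeddings on weighted Sobolev spaces from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the embedding theorem of do \'O, Lu and Ponciano
for higher-order Sobolev spaces with power weights and no boundary
conditions. The Sobolev, borderline and Morrey cases follow from one
application of Taylor's formula, with no induction on the order and no
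appeal to the theory of weighted Hardy inequalities. The same estimate
yields their Adams--Trudinger--Moser inequality, now including the critical
constant. We also shorten the proof of their Adams inequality under Navier
conditions.
\end{abstract}

\maketitle

\section{Introduction}

A radial Sobolev function on a ball can be singular only at the center.
Pointwise bounds on this singularity, known as radial lemmas, go back to
Strauss \cite{Strauss} and Ni \cite{Ni}, and they lead to weighted
embeddings beyond the usual Sobolev exponent. For derivatives of any order,
de Figueiredo, dos Santos and Miyagaki \cite{FSM} obtained the following
result.

\begin{theorem}\label{theoA}
Let $B$ be the unit ball of $\mathbb R^N$, $p\geq1$ and $\beta\geq0$. The
space $W^{k,p}_{\mathrm{rad}}(B)$ embeds in $L^q(B,|x|^\beta)$ for
$1\leq q\leq p(N+\beta)/(N-kp)$ when $N>kp$, and for $1\leq q<\infty$ when
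$N=kp$.
\end{theorem}

A one-dimensional setting for such results, with arbitrary real exponents in
the weights, was introduced in \cite{CFM} for first derivatives and in
\cite{DMO} for higher ones, in both cases under Dirichlet conditions. These
conditions were removed by do \'O, Lu and Ponciano \cite{DLP}. Our purpose is
to simplify the proof of their theorem.

Fix an integer $k\geq1$, and real numbers $p\geq1$, $R>0$ and
$\alpha_0,\ldots,\alpha_k$. Write $L^p_\alpha=L^p((0,R),r^\alpha\dd r)$. The
space $X^{k,p}_R=X^{k,p}_R(\alpha_0,\ldots,\alpha_k)$ consists of the
functions on $(0,R)$ whose weak derivatives satisfy
\[
\|u\|:=\Big(\sum_{j=0}^k\|u^{(j)}\|_{L^p_{\alpha_j}}^p\Big)^{1/p}<\infty .
\]
Its behavior is governed by the sign of
\[
\sigma:=\frac{\alpha_k-kp+1}{p}.
\]
One speaks of the \emph{Sobolev} case if $\sigma>0$, the
\emph{Adams--Trudinger--Moser} case if $\sigma=0$, and the \emph{Morrey} case
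if $\sigma<0$.

\subsection{Statement of the results}
The main theorem is the following form of \cite[Theorem 1.1]{DLP}.

\begin{theo}\label{main}
The space $X^{k,p}_R$ has the following embeddings.
\begin{enumerate}
\item[(a)] If $\sigma>0$ and $\theta\geq\alpha_k-kp$, then
\[
X^{k,p}_R\hookrightarrow L^q_\theta\quad\text{for}\quad
1\leq q\leq p^*:=\frac{(\theta+1)p}{\alpha_k-kp+1},
\]
and the embedding is compact for $q<p^*$.
\item[(b)] If $\sigma=0$ and $\theta>-1$, then
$X^{k,p}_R\hookrightarrow L^q_\theta$ compactly for $1\leq q<\infty$.
\item[(c)] If $\sigma<0$ and $\alpha_k\geq0$, set $\tau=(\alpha_k+1)/p$ and
$\ell=\lfloor\tau\rfloor$. Then
\[
X^{k,p}_R\hookrightarrow C^{k-\ell-1,\delta}([0,R])
\quad\text{for all }\delta\in(0,1)\text{ with }\delta\leq1+\ell-\tau .
\]
\end{enumerate}
\end{theo}

\begin{remark}
Part (c) is slightly stronger than in \cite{DLP}, where $p>1$ is assumed and
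the exponent for $\tau\notin\mathbb Z$ is $\min\{1+\ell-\tau,1-1/p\}$. In
part (b), the wording of \cite{DLP} formally admits $\theta=-1$, although
$\theta>-1$ is used afterwards. That value has to be excluded: when
$\alpha_0>-1$, the constant $1$ lies in $X^{k,p}_R\setminus L^q_{-1}$.
\end{remark}

The proof in \cite{DLP} uses a trace lemma, three radial lemmas (the first
by induction on $k$), and a Hardy inequality. For $p>1$ the latter is deduced
from the characterization of higher-order weighted Hardy inequalities in
\cite{KP}, and $p=1$ is handled apart. The Morrey case needs a further
averaging argument. The later paper \cite{DLP2} builds on this theorem, and
\cite{DLP3} obtains analogues on manifolds, again through separate radial
lemmas. Related one-dimensional reductions for radial functions are due to
Musina \cite{Musina}, by the Emden--Fowler transform, and to Mihula
\cite{Mihula}, in rearrangement-invariant spaces.

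Here a single inequality, \eqref{key} below, is both the radial lemma and the
Hardy inequality, for all $k$ and $p$ at once. The ingredients are classical.
Taylor's polynomial at $R$ is already subtracted in the proof of the Hardy
inequality in \cite{DLP}, and the passage from \eqref{key} to the classical
Hardy inequality \cite{HLP} is the usual H\"older--Tonelli argument. We also
keep from \cite{DLP} the way of reaching $p^*$ by multiplying a pointwise
bound by an integral one. The saving comes from estimating Taylor's remainder
directly, and from leaving the exponent in \eqref{key} free, so that it serves
in all three cases.

The same remainder estimate gives the best constant when $\sigma=0$. Put
\[
S_\mu:=\sup_{\|u\|\leq1}\int_0^Re^{\mu|u|^{p'}}r^\theta\dd r,
\qquad \mu_0:=(\theta+1)[(k-1)!]^{p'} .
\]

\begin{theo}\label{atm}
Assume $\sigma=0$, $p>1$ and $\theta>-1$.
\begin{enumerate}
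\item[(a)] $e^{\mu|u|^{p'}}\in L^1_\theta$ for every $u\in X^{k,p}_R$ and
$\mu\geq0$.
\item[(b)] $S_\mu<\infty$ for $0\leq\mu\leq\mu_0$. For $\mu<\mu_0$ it is
attained at a function of norm one, which can be taken nonnegative if $k=1$.
\item[(c)] If $\alpha_j-jp+1>0$ for all $j<k$, then $S_\mu=\infty$ for
$\mu>\mu_0$.
\end{enumerate}
\end{theo}

\begin{remark}
For $\mu\neq\mu_0$ this is \cite[Theorem 1.2]{DLP}. The value $\mu=\mu_0$ is
reached there only for $k=1$, $p\geq2$ and functions with $u(R)\leq Au(r)$.
On the other hand, \cite{DLP} asserts a nonnegative maximizer for every $k$.
We do not, since this can fail for $k=2$; see Remark \ref{sign}.
\end{remark}

Finally, let $\Delta_\gamma u=-r^{-\gamma}(r^\gamma u')'$,
$\nabla_\gamma^{2j}u=\Delta_\gamma^ju$ and
$\nabla_\gamma^{2j+1}u=(\Delta_\gamma^ju)'$. Let
$X^{k,p}_{\mathcal N,\gamma,R}$ be the set of $u\in X^{k,p}_R$ with
$\nabla^i_\gamma u(R)=0$ for all even $i<k$. Define $c_i=i$ for $i$ even and
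$c_i=\gamma-i$ for $i$ odd. The next result is \cite[Theorem 1.5]{DLP}.

\begin{theo}\label{navier}
Assume $\sigma=0$, $p>1$, $\theta>-1$, and $\gamma>i$ for all odd
$i\in\{1,\ldots,k-1\}$. Set
\[
\kappa_\gamma:=\prod_{i=1}^{k-1}c_i
=2^{k-1}\frac{\Gamma(\lceil k/2\rceil)\,\Gamma(\frac{\gamma+1}2)}
{\Gamma(\frac{\gamma+1}2-\lfloor k/2\rfloor)}
\]
(equal to $1$ if $k=1$). Then
\[
\sup\Big\{R^{-\theta-1}\int_0^Re^{\mu|u|^{p'}}r^\theta\dd r\ :\
u\in X^{k,p}_{\mathcal N,\gamma,R},\
\|\nabla_\gamma^ku\|_{L^p_{\alpha_k}}=1\Big\}
\]
is bounded independently of $R$ if $\mu\leq(\theta+1)\kappa_\gamma^{p'}$,
and is infinite for every $R$ otherwise.
\end{theo}

\subsection{Notation}
\begin{itemize}
\item $p'=p/(p-1)$, and $\|\cdot\|_p$ is the unweighted norm of
$L^p(0,\infty)$.
\item $[u]:=\big(\sum_{j<k}\|u^{(j)}\|^p_{L^p_{\alpha_j}}\big)^{1/p}$, so that
$\|u\|^p=[u]^p+\|u^{(k)}\|_{L^p_{\alpha_k}}^p$.
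\item $C$ is a constant that may change from line to line and depends only
on the fixed parameters.
\end{itemize}

\subsection{Plan of the paper}
Sect.~\ref{RL} contains the whole proof of Theorem \ref{main}. Theorems
\ref{atm} and \ref{navier} are proved in Sects.~\ref{ATM} and \ref{NAV}. The
applications to differential equations in \cite{DLP} are not revisited.

\section{A radial lemma and the proof of Theorem \ref{main}}\label{RL}

The weights are bounded above and below on each $[\varepsilon,R]$. Hence a
function $u\in X^{k,p}_R$ lies in $W^{k,p}(\varepsilon,R)$, and we may take
$u,\ldots,u^{(k-1)}$ absolutely continuous on every such interval
\cite[Theorem 8.2]{Brezis}.

\begin{lemma}\label{taylor}
For all $u\in X^{k,p}_R$ and $0<r\leq R$,
\begin{equation}\label{T}
|u(r)|\leq C[u]+\frac1{(k-1)!}\int_{r/2}^R|u^{(k)}(s)|\,s^{k-1}\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be a minimum point of $\sum_{j<k}|u^{(j)}|$ on $[R/2,R]$. The
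minimum does not exceed the mean, so H\"older's inequality gives
\begin{equation}\label{rho}
\sum_{j<k}|u^{(j)}(\rho)|\leq C[u].
\end{equation}
By Taylor's formula,
\[
u(r)=\sum_{j<k}\frac{u^{(j)}(\rho)}{j!}(r-\rho)^j
+\frac1{(k-1)!}\int_\rho^r(r-s)^{k-1}u^{(k)}(s)\dd s .
\]
Every $s$ between $\rho$ and $r$ satisfies $s\geq r/2$, and therefore
$|r-s|\leq s$. This proves \eqref{T}.
\end{proof}

\begin{prop}\label{radial}
Let $a>0$ and $a\geq\sigma$. For all $u\in X^{k,p}_R$,
\[
\sup_{0<r\leq R}r^a|u(r)|\leq C\|u\|\qquad\text{and}\qquad
\int_0^R\big(r^a|u(r)|\big)^p\,\frac{\mathrm dr}r\leq C\|u\|^p .
\]
\end{prop}

\begin{proof}
Put $g(s)=s^{k+a}|u^{(k)}(s)|$. Since $(k+a)p-1\geq\alpha_k$, we have
$\int_0^Rg^p\dd s/s\leq C\|u\|^p$. After multiplication by $r^a$, the integral
in \eqref{T} becomes the integral of $g$ against the measure
$(r/s)^a\dd s/s$ on $(r/2,R)$, whose mass is at most $2^a/a$. Thus, by
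H\"older's inequality,
\begin{equation}\label{key}
\big(r^a|u(r)|\big)^p\leq Cr^{ap}\|u\|^p
+C\int_{r/2}^Rg(s)^p\Big(\frac rs\Big)^a\frac{\mathrm ds}s .
\end{equation}
The first assertion follows because $r/s\leq2$. For the second, integrate
\eqref{key} against $\mathrm dr/r$, and use Tonelli's theorem and
$\int_0^{2s}(r/s)^a\dd r/r=2^a/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{The critical exponent in (a).} We have $\theta+1=\sigma p^*$, and the
hypothesis on $\theta$ says that $p^*\geq p$. Proposition \ref{radial} with
$a=\sigma$ gives
\[
\int_0^R|u|^{p^*}r^\theta\dd r
\leq\big(\sup r^\sigma|u|\big)^{p^*-p}
\int_0^R(r^\sigma|u|)^p\,\frac{\mathrm dr}r\leq C\|u\|^{p^*}.
\]

\smallskip\noindent
\textbf{The compact embeddings in (a) and (b).} In both cases
$0\leq\sigma<(\theta+1)/q$. Choose $a$ strictly between $\sigma$ and
$(\theta+1)/q$. Then $|u(r)|\leq C\|u\|r^{-a}$ and $r^{-a}\in L^q_\theta$, so
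the embedding is continuous. A bounded sequence in $X^{k,p}_R$ is uniformly
bounded, with uniformly bounded variation, on each $[\varepsilon,R]$. By
Helly's selection theorem and a diagonal argument, a subsequence converges
pointwise on $(0,R]$. It is dominated by a multiple of $r^{-a}$, so it
converges in $L^q_\theta$.

\smallskip\noindent
\textbf{The Morrey case (c).} Here $0<\tau<k$, so $m:=k-\ell-1\geq0$. Let
$0<x<y\leq R$, and note that $\int_x^yr^{-b}\dd r\leq(y-x)^{1-b}/(1-b)$ for
$0\leq b<1$.

If $\ell\geq1$, then $u^{(m+1)}\in X^{\ell,p}_R(\alpha_{k-\ell},\ldots,\alpha_k)$.
For this space the role of $\sigma$ is played by $\tau-\ell\leq1-\delta$, so
Proposition \ref{radial} gives $|u^{(m+1)}(r)|\leq C\|u\|r^{\delta-1}$.
Integrating,
\begin{equation}\label{holder}
|u^{(m)}(y)-u^{(m)}(x)|\leq C\|u\|(y-x)^\delta .
\end{equation}
If $\ell=0$, then $0\leq\alpha_k<p-1$ and $\delta\leq1-\tau$, and
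\eqref{holder} follows from
\[
\int_x^y|u^{(k)}|\dd r
\leq\|u\|\Big(\int_x^yr^{-\frac{\alpha_k}{p-1}}\dd r\Big)^{1/p'}
\leq C\|u\|(y-x)^{1-\tau}.
\]
By \eqref{holder} and \eqref{rho}, $u^{(m)}$ extends to $[0,R]$ with
$C^{0,\delta}$ norm at most $C\|u\|$. Integrating $m$ times from $\rho$ and
using \eqref{rho} again, we get $\|u\|_{C^{m,\delta}([0,R])}\leq C\|u\|$.
\end{proof}

\section{The Adams--Trudinger--Moser inequality up to the critical
constant}\label{ATM}

From now on $\sigma=0$, $p>1$ and $\theta>-1$. As in \cite{Moser}, we use the
variable $t=\log(R/r)$, and we write $D=\mathrm d/\mathrm dt=-r\,\mathrm d/\mathrm dr$.
In this variable
\begin{equation}\label{change}
\int_0^Re^{\mu|u|^{p'}}r^\theta\dd r
=R^{\theta+1}\int_0^\infty e^{\mu|u|^{p'}-(\theta+1)t}\dd t,
\qquad\|v\|_{L^p_{\alpha_k}}=\|r^kv\|_p .
\end{equation}

We need Moser's lemma \cite{Moser}. For completeness we include a proof, by
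the level-set method of Garsia and Adams \cite{Adams}.

\begin{lemma}\label{moser}
Let $f\geq0$, $\|f\|_p\leq1$, $F(t)=\int_0^tf$ and $\beta>0$. Then
\[
\int_0^\infty e^{\beta(F(t)^{p'}-t)}\dd t\leq C(p,\beta).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $F(t)^{p'}\leq t$. So the integral equals
$\int_0^\infty\beta e^{-\beta\lambda}|E_\lambda|\dd\lambda$, where
$E_\lambda=\{t>0:F(t)^{p'}\geq t-\lambda\}$. It suffices to show that
$|E_\lambda|\leq C\lambda$ for $\lambda>0$.

Let $t$ and $t+d$ lie in $E_\lambda$, with $d>0$ and $t\geq2^pp\lambda$. Put
$M=\int_t^\infty f^p$. From $t-\lambda\leq F(t)^{p'}\leq t(1-M)^{1/(p-1)}$ we
get $1-M\geq(1-\lambda/t)^p\geq1-p\lambda/t$. Hence, with
$\eta=2^{p-1}p\lambda/t\leq1/2$,
\[
F(t+d)\leq t^{1/p'}+M^{1/p}d^{1/p'}\leq t^{1/p'}+\eta^{1/p}(d/2)^{1/p'} .
\]
H\"older's inequality in $\mathbb R^2$, applied with the unit vector
$((1-\eta)^{1/p},\eta^{1/p})$, now gives
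\[
t+d-\lambda\leq F(t+d)^{p'}\leq t(1-\eta)^{1-p'}+d/2\leq t+C\lambda+d/2 .
\]
Thus $d\leq C\lambda$, and the claim follows.
\end{proof}

The next lemma provides the test functions for both sharpness statements.
They are compactly supported versions of those in \cite{Moser,Adams}.

\begin{lemma}\label{test}
Let $Q$ be a real polynomial with $Q(0)=0$ and $\kappa:=|Q'(0)|>0$, and let
$\mu>(\theta+1)\kappa^{p'}$. There is $H\in C_c^\infty(0,\infty)$ such that
the functions $u_\Lambda=H(t/\Lambda)$ satisfy
\[
\int_0^Re^{\mu|u_\Lambda/n_\Lambda|^{p'}}r^\theta\dd r\longrightarrow\infty
\quad\text{as }\Lambda\to\infty,
\]
whenever $n_\Lambda=\|Q(D)u_\Lambda\|_p+o(\Lambda^{-1/p'})$.
\end{lemma}

\begin{proof}
Consider the function that rises linearly from $0$ to $1$ on $[0,1]$, falls
linearly to $0$ on $[1,1+L]$, and vanishes afterwards. The $p$-th power of
the $L^p$ norm of its derivative is $1+L^{1-p}$. Taking $L$ large and
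approximating in $W^{1,p}_0$, we find $H\in C_c^\infty(0,\infty)$ with
$H(1)=1$ such that $h=\|H'\|_p$ satisfies $\mu>(\theta+1)(\kappa h)^{p'}$.

The function $Q(D)u_\Lambda=\Lambda^{-1}Q'(0)H'(t/\Lambda)+O(\Lambda^{-2})$
vanishes for $t\geq C\Lambda$. Hence
$n_\Lambda=\Lambda^{-1/p'}(\kappa h+o(1))$. For $\Lambda<t<\Lambda+1$ we have
$u_\Lambda=1+o(1)$. By \eqref{change}, this interval alone contributes at
least $\exp\big(\Lambda[\mu(\kappa h)^{-p'}-\theta-1+o(1)]\big)$, which tends
to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atm}]
Let $\kappa=(k-1)!$. We absorb the first term of \eqref{T} into the integral
by lengthening the interval, a device taken from the proof of
\cite[Theorem 1.3]{DLP}. Choose $T>0$ with $T^{1/p'}=\kappa C$, where $C$ is
the constant in \eqref{T}, and define
\[
f=T^{-1/p}[u]\ \text{ on }(0,T),\qquad
f(T+t)=r^k|u^{(k)}(r)|\ \text{ for }r=Re^{-t},\ t>0.
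\]
Then $\|f\|_p=\|u\|$. With $F(t)=\int_0^tf$, inequality \eqref{T} reads
\begin{equation}\label{F}
\kappa|u(Re^{-t})|\leq F(t+T+\log2).
\end{equation}

(a) For $t>t_0$ we have $F(t)\leq F(t_0)+t^{1/p'}\|f\|_{L^p(t_0,\infty)}$.
Therefore $|u|^{p'}=o(t)$ as $t\to\infty$, and the integral in \eqref{change}
converges.

(b) Lemma \ref{moser} with $\beta=\theta+1$, together with \eqref{change} and
\eqref{F}, shows that $S_{\mu_0}<\infty$. Attainment is trivial for $\mu=0$,
so let $0<\mu<\mu_0$. By \eqref{F} and $F(t)^{p'}\leq t$, every $u$ in the
unit ball satisfies
\[
e^{\mu|u|^{p'}}\leq Cr^{-(\theta+1)\mu/\mu_0}\in L^1_\theta .
\]
By reflexivity and Theorem \ref{main}(b), a maximizing sequence has a
subsequence that converges weakly and almost everywhere to some $u_0$ with
$\|u_0\|\leq1$. Dominated convergence shows that $u_0$ is a maximizer. It is
not zero, and $\|u_0\|=1$, since otherwise $u_0/\|u_0\|$ would give a larger
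value. If $k=1$, then $|u_0|$ is a maximizer as well.

(c) For $j\geq1$ we have
\begin{equation}\label{euler}
r^ju^{(j)}=(-1)^jD(D+1)\cdots(D+j-1)u .
\end{equation}
So $r^ku^{(k)}=Q(D)u$ with $Q(0)=0$ and $|Q'(0)|=\kappa$. Let $u_\Lambda$ be
given by Lemma \ref{test}. By \eqref{euler} and $H(0)=0$, we have
$|r^ju_\Lambda^{(j)}|\leq C(1+t)/\Lambda$ for $0\leq j<k$ and $\Lambda\geq1$.
Hence
\[
[u_\Lambda]^p\leq C\Lambda^{-p}\sum_{j<k}\int_0^\infty
(1+t)^pe^{-(\alpha_j-jp+1)t}\dd t\leq C\Lambda^{-p}.
\]
Thus the lemma applies with $n_\Lambda=\|u_\Lambda\|$, and $S_\mu=\infty$.
\end{proof}

\begin{remark}\label{sign}
For $k\geq2$, taking absolute values does not preserve $X^{k,p}_R$, and
maximizers may be forced to change sign. Take $k=p=2$, $R=1$,
$(\alpha_0,\alpha_1,\alpha_2)=(-1,3,3)$ and $0<\mu<\mu_0$. With
$w(t)=u(e^{-t})$,
\[
\|u\|^2=\int_0^\infty\big((w''+w')^2+e^{-2t}(w')^2+w^2\big)\dd t .
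\]
A maximizer therefore solves
\[
w''''-w''+w=(e^{-2t}w')'+Vw,\qquad V=\lambda e^{\mu w^2-(\theta+1)t},
\]
for a constant $\lambda$, and $V\in L^1(0,\infty)$ by Theorem \ref{atm}(a).
Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} states that, if the
constant matrix $A$ has simple eigenvalues $z_j$ with eigenvectors $v_j$ and
$B\in L^1(0,\infty)$, then $x'=(A+B(t))x$ has a basis of solutions
$e^{z_jt}(v_j+o(1))$. Here the $z_j$ are the roots $(\pm\sqrt3\pm i)/2$ of
$z^4-z^2+1$. Since $w$ is real and nonzero,
$w=e^{\pm\sqrt3t/2}(c\cos(t/2+\varphi)+o(1))$ with $c\neq0$. So every
maximizer changes sign infinitely often.
\end{remark}

\section{The Adams inequality under Navier conditions}\label{NAV}

In \cite{DLP} the problem is reduced to second order, where a lemma of Tarsi
\cite{Tarsi} applies. We go down to first order instead. The idea of proving
Adams inequalities in this way, through sharp Hardy--Rellich inequalities, has
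been used by Nguyen \cite{Nguyen}. For the change of variable, compare
\cite{Musina}.

\begin{proof}[Proof of Theorem \ref{navier}]
Let $w_i=r^i\nabla^i_\gamma u$, regarded as a function of $t$. The definition
of $\nabla_\gamma^i$ gives, for $0\leq i<k$,
\begin{equation}\label{factor}
w_{i+1}=-(D+c_i)w_i\quad(i\text{ even}),\qquad
w_{i+1}=(D-c_i)w_i\quad(i\text{ odd}).
\end{equation}
As $c_0=0$, it follows that $w_k=Q(D)u$ with $Q(0)=0$ and
$|Q'(0)|=\kappa_\gamma$. The functions $u_\Lambda$ of Lemma \ref{test} belong
to $C^\infty_c(0,R)\subset X^{k,p}_{\mathcal N,\gamma,R}$. So the supremum is
infinite when $\mu>(\theta+1)\kappa_\gamma^{p'}$.

Now let $u\in X^{k,p}_{\mathcal N,\gamma,R}$ with $\|w_k\|_p=1$, and let
$1\leq i<k$. The function $w_i$ is a linear combination of $r^ju^{(j)}$,
$1\leq j\leq i$. It is therefore bounded, by Proposition \ref{radial} applied
to $u^{(j)}\in X^{k-j,p}_R(\alpha_j,\ldots,\alpha_k)$ with $a=j$. If $i$ is
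even, then also $w_i(0)=0$. Since $c_i>0$, solving \eqref{factor} gives
\[
w_i(t)=-\int_0^te^{-c_is}w_{i+1}(t-s)\dd s\quad\text{or}\quad
w_i(t)=-\int_0^\infty e^{-c_is}w_{i+1}(t+s)\dd s,
\]
for $i$ even or odd, respectively. In either case Minkowski's inequality
yields $c_i\|w_i\|_p\leq\|w_{i+1}\|_p$. Applying this for $i=k-1,\ldots,1$,
we obtain $\kappa_\gamma\|w_1\|_p\leq1$.

Finally, $w_0(0)=0$ and $Dw_0=-w_1$, so
$\kappa_\gamma|u(Re^{-t})|\leq\int_0^t\kappa_\gamma|w_1|$. Lemma \ref{moser}
with $f=\kappa_\gamma|w_1|$ and $\beta=\theta+1$, together with
\eqref{change}, bounds the supremum by $C(p,\theta+1)$ for all
$\mu\leq(\theta+1)\kappa_\gamma^{p'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{A sharp inequality of J. Moser for higher
order derivatives}, Ann. of Math. (2) \textbf{128} (1988), 385--398.

\bibitem{Brezis} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and
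Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CFM} P. Cl\'ement, D. G. de Figueiredo and E. Mitidieri,
\emph{Quasilinear elliptic equations with critical exponents}, Topol. Methods
Nonlinear Anal. \textbf{7} (1996), 133--170.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{FSM} D. G. de Figueiredo, E. M. dos Santos and O. H. Miyagaki,
\emph{Sobolev spaces of symmetric functions and applications}, J. Funct. Anal.
\textbf{261} (2011), 3735--3770.

\bibitem{DLP} J. M. do \'O, G. Lu and R. Ponciano, \emph{Sharp Sobolev and
Adams--Trudinger--Moser embeddings on weighted Sobolev spaces and their
applications}, Forum Math.; arXiv:2302.02262. Statements and numbering refer
to the arXiv version.

\bibitem{DLP2} J. M. do \'O, G. Lu and R. Ponciano, \emph{Trudinger--Moser
embeddings on weighted Sobolev spaces on unbounded domains}, arXiv:2306.00194.

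\bibitem{DLP3} J. M. do \'O, G. Lu and R. Ponciano, \emph{Radial Sobolev
embeddings on spherically symmetric Riemannian manifolds}, arXiv:2602.13501.

\bibitem{DMO} J. M. do \'O, A. C. Macedo and J. F. de Oliveira, \emph{A sharp
Adams-type inequality for weighted Sobolev spaces}, Q. J. Math. \textbf{71}
(2020), 517--538.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KP} A. Kufner and L.-E. Persson, \emph{Weighted Inequalities of Hardy
Type}, World Scientific, 2003.

\bibitem{Mihula} Z. Mihula, \emph{Compact Sobolev embeddings of radially
symmetric functions}, arXiv:2503.05922.

\bibitem{Moser} J. Moser, \emph{A sharp form of an inequality by
N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Musina} R. Musina, \emph{Weighted Sobolev spaces of radially symmetric
functions}, arXiv:1206.6957.

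\bibitem{Nguyen} V. H. Nguyen, \emph{The Leray--Adams inequality},
arXiv:1902.10970.

\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and
its applications}, Indiana Univ. Math. J. \textbf{31} (1982), 801--807.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher
dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Tarsi} C. Tarsi, \emph{Adams' inequality and limiting Sobolev
embeddings into Zygmund spaces}, Potential Anal. \textbf{37} (2012), 353--385.

\end{thebibliography}

\end{document}
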